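\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
\newcommand{\diag}{\operatorname{diag}}

\title[Factorization of periods through one Eisenstein series]
{Factorization of arithmetic automorphic periods through one Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lin's theorem that the arithmetic automorphic periods of a cuspidal representation $\Pi$ of $GL_n$ over a CM field are products of local periods. The proof pairs $\Pi$ with a Borel Eisenstein series on $GL_{n+1}$. It treats all signatures at once and uses no auxiliary cusp form. It applies to every $2$-regular $\Pi$, with no non-vanishing hypothesis.
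\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note gives a simpler proof of the factorization of Petersson norms on unitary Shimura varieties, and removes a hypothesis from its statement.

The question goes back to Shimura \cite{Shi}. He predicted that the Petersson norm of an arithmetic form on a quaternion algebra over a totally real field is, up to an algebraic number, a product of invariants indexed by the split real places. Harris \cite{Har93} proved this under local conditions, and Yoshida \cite{Yos} improved his result.

Lin \cite{Lin17} considered the analogue in rank $n$. Let $F$ be a CM field with CM type $\Sigma$. A \emph{signature} is a map $I:\Sigma\to\{0,\dots,n\}$. Let $\Pi$ be a cohomological, conjugate self-dual, cuspidal representation of $GL_n(\A_F)$ which descends to a unitary group of each signature $I$. The Petersson norm of an arithmetic holomorphic form in the descent is a period $P^{(I)}(\Pi)$, defined up to a number field $E(\Pi)$. We prove the following.

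\begin{thm}\label{main}
If $\Pi$ is $2$-regular, there are non-zero complex numbers $P^{(s)}(\Pi,\sigma)$, for $0\le s\le n$ and $\sigma\in\Sigma$, such that
\[
P^{(I)}(\Pi)\sim_{E(\Pi)}\prod_{\sigma\in\Sigma}P^{(I(\sigma))}(\Pi,\sigma)
\qquad\text{for all } I\in\{0,\dots,n\}^{\Sigma}.
\]
The relation is equivariant under $\mathrm{Aut}(\C/F^{Gal})$.
\end{thm}

The main theorem of \cite{Lin17} assumes in addition that certain $L$-values do not vanish, which is known when $\Pi$ is $6$-regular. The same is true of the recent rewriting \cite{Lin26}, where regularity is measured on the highest weight, so that $2$ and $6$ become $1$ and $5$. The factorization is used in the work of Grobner, Harris and Lin on Deligne's conjecture \cite{GHL}.

Lin's proof has two stages. The first pairs $\Pi$ with a sum of $n-1$ Hecke characters, and reaches the signatures which avoid $0$ and $n$. The second pairs $\Pi\boxplus\chi_1\boxplus\chi_2$ with an auxiliary cuspidal representation of $GL_{n+3}$, and applies the first stage to that representation. Both stages rest on the rationality theorem for $GL_r\times GL_{r-1}$ \cite{GH,Gro} and on the formula for the Whittaker period of an isobaric sum \cite{GrL}.

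We put $\Pi$ on the \emph{smaller} group and pair it with a sum of $n+1$ Hecke characters. At each infinite place these characters occupy all $n+1$ positions relative to $\Pi$, so the values $0$ and $n$ are no longer special. One identity results (Proposition \ref{key}), and the theorem follows from it by an elementary lemma. Every $L$-value in the identity lies on the edge of the critical strip, and so is non-zero. There are no Whittaker periods, and the parity of $n$ plays no role.

The obstacle is that the form on the larger group is not cuspidal. The Rankin--Selberg integral then need not converge, and it is not a cup product of classes on the two groups. Two observations deal with this. If all the characters ramify at one place where $\Pi$ does not, the troublesome constant terms vanish (Lemma \ref{decay}). The non-compact domain of integration can then be traded for a compact rational cycle (Lemma \ref{cap}).

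Several ideas are borrowed. It was Lin who compared products of twisted $L$-values after an exchange at one infinite place. The cancellation of CM periods in Section \ref{end} is modelled on hers, which extends work of Mahnkopf \cite{Mah} and of Grobner and Harris \cite{GH}. Normalizing an Eisenstein class by its constant term is Harder's method \cite{Hd}. Closing up a modular symbol by caps is familiar for $GL_2$ from work of Harder and of Funke and Millson \cite{FM}. Ichino and Yamana \cite{IY} regularize the Rankin--Selberg integral for arbitrary automorphic forms, which the ramified place makes unnecessary here.

The rationality results that we quote are stated in Sections 1 and 2. Each also enters Lin's proof, directly or through the theorem for $GL_r\times GL_{r-1}$. We use nothing from Section 3 of \cite{Lin17}.

\section{Preliminaries}

\subsection{Basic notation}
Let $F^+$ be the maximal totally real subfield of $F$, $d$ its degree, $c$ the complex conjugation, and $\varepsilon$ the quadratic character of $F/F^+$. Write $\A=\A_F$. Fix a Hecke character $\psi$ of $F$, of infinity type $z$ at each $\sigma\in\Sigma$, with $\psi\psi^c=|\cdot|$ \cite[Lemma 4.1.4]{CHT}. Its restriction to $\A_{F^+}^\times$ is $\varepsilon|\cdot|_{F^+}$.

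The infinity type of $\Pi$ at $\sigma$ is $\{(z/\bar z)^{a_i(\sigma)}\}_{1\le i\le n}$, with $a_1(\sigma)>\dots>a_n(\sigma)$ in $\frac{n-1}2+\Z$. It is \emph{$r$-regular} if $a_i(\sigma)-a_{i+1}(\sigma)\ge r$ for all $i$ and $\sigma$. As in \cite{GuL}, the field $E(\Pi)$ contains the Galois closure $F^{Gal}$ of $F$. The relation $x\sim_{E(\Pi)}y$ means $x/y\in E(\Pi)^\times$.

\emph{Rational} will mean defined over $F^{Gal}$. Put $\Gamma=\mathrm{Aut}(\C/F^{Gal})$. For $\tau\in\Gamma$, the conjugate $\Pi^\tau$ has the same archimedean component as $\Pi$, and likewise for algebraic Hecke characters. If a number $x$ is attached to $\Pi$ and to some characters, then $x^\tau$ is the number attached to their conjugates. For non-zero families we write
\[
x\approx y\quad\text{if}\quad \tau(x/y)=x^\tau/y^\tau\ \text{ for all }\tau\in\Gamma .
\]
If $x$ and $y$ are monomials in the periods $P^{(I)}(\Pi)$, then $x^\tau=x$ and $y^\tau=y$ whenever $\tau$ fixes $E(\Pi)$. In that case $x\approx y$ implies $x\sim_{E(\Pi)}y$.

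Our $L$-functions have no archimedean factors. At the points that we use, each Euler factor is $\approx1$ \cite[Lemme 4.6]{Clo}, so finitely many of them may be omitted.

\subsection{Rational structures on cohomology spaces}\label{coh}
Put $b_r=r(r-1)/2$ and
\[
Y_r=GL_r(F)\backslash GL_r(\A)/\mathrm U(r)^{\Sigma}K=\R_{>0}\times X_r ,
\]
where $X_r$ is the locus $|\det|=1$ and $K$ is a principal congruence subgroup, shrunk as needed. An irreducible algebraic representation $V=\bigotimes_\sigma V_\sigma$ of $\mathrm{Res}_{F/\Q}GL_r$ is rational. It gives a local system on $Y_r$, and $\Gamma$ acts semilinearly on its Betti cohomology.

Let $\rho$ be either a unitary cuspidal representation of $GL_r(\A)$, or the space of Eisenstein series induced from $r$ distinct unitary Hecke characters, twisted by a power of $|\det|$. Assume that $\rho_\infty\otimes V$ has non-zero relative Lie algebra cohomology. Then each
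\[
\mathcal H(\rho_\sigma)=H^{b_r}\big(\mathfrak{gl}_r(\C),\C^\times \mathrm U(r);\rho_\sigma\otimes V_\sigma\big)
\]
is a line \cite[Lemme 3.14]{Clo}. Cocycles spanning these lines attach to each $f\in\rho_f$ a closed $V$-valued form $\omega(f)$ of degree $db_r$ on $Y_r$. Its coefficients are automorphic forms $f_\infty\otimes f$, with $f_\infty$ in a fixed finite set. We use two known facts.

\medskip
\textbf{(A)} (\cite[\S3.5]{Clo}, \cite[\S1]{Gro}; see \cite[\S\S6--7]{LLS} for this generality.)
\emph{Each $\tau\in\Gamma$ carries the space of classes $[\omega(f)]$, $f\in\rho_f$, onto the corresponding space for $\rho^\tau$. If $\rho$ is cuspidal, then $f\mapsto[\omega(f)]$ embeds $\rho_f$ equivariantly in $\varinjlim_K H_c^{db_r}(X_r,V)$, and the same statement holds there.}
The Poincar\'e pairing of such a cuspidal class with a closed form of moderate growth is given by integration \cite[\S5]{Bor}.

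\medskip
\textbf{(B)} (Sun \cite{Sun}, complex case; see also \cite[\S3]{LLS}.)
\emph{Let $(\rho,V)$ and $(\rho',V')$ be as above for $GL_{n+1}$ and $GL_n$. Suppose that $V_\sigma\otimes V'_\sigma$ has a non-zero $GL_n(\C)$-invariant linear form. Then the local Rankin--Selberg integrals for $\rho_\sigma\times\rho'_\sigma$ are holomorphic at $\frac12$, and together with this linear form they induce a non-zero pairing}
\[
\mathcal H(\rho_\sigma)\times\mathcal H(\rho'_\sigma)\longrightarrow H^{n^2}(\mathfrak{gl}_n(\C),\mathrm U(n);\C)=\C .
\]

\section{Arithmetic automorphic periods}

\subsection{CM periods}
For an algebraic Hecke character $\chi$ and an embedding $\iota$ of $F$, let $q(\chi,\iota)$ denote the CM period $p(\chi^{c,-1},\iota)$ of \cite[\S1]{Har93}. It satisfies
\begin{equation}\label{cm}
q(\chi\chi',\iota)\approx q(\chi,\iota)\,q(\chi',\iota),\qquad q(\chi,\bar\iota)\approx q(\chi^c,\iota).
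\end{equation}

\begin{thm}[Blasius \cite{Bla}; see {\cite[\S1]{Har93}} and {\cite[p.~82]{Har97}}]\label{blasius}
Let $\chi$ have infinity type $z^{a(\sigma)}\bar z^{b(\sigma)}$ at $\sigma\in\Sigma$, with $a(\sigma)\ne b(\sigma)$. If $m$ is critical and $L(m,\chi)\neq0$, then
\[
L(m,\chi)\approx(2\pi i)^{md}\prod_{a(\sigma)<b(\sigma)}q(\chi,\sigma)\prod_{a(\sigma)>b(\sigma)}q(\chi,\bar\sigma).
\]
\end{thm}

\subsection{Arithmetic automorphic periods and critical values}
We normalize the Petersson norms $P^{(I)}(\Pi)$ as in \cite{GuL} and \cite[\S2]{Lin17}. We need only one of their properties.

\begin{thm}[Harris, Guerberoff, Guerberoff--Lin \cite{Har97,Gue,GuL,Har21}]\label{gl}
Let $\eta$ be an algebraic Hecke character of infinity type $z^{a(\sigma)}\bar z^{b(\sigma)}$ at $\sigma\in\Sigma$, with $a(\sigma)+b(\sigma)=-w$. Assume that no number $a(\sigma)-b(\sigma)+2a_i(\sigma)$ is zero, and let $I(\sigma)$ count the indices $i$ for which it is negative. If $m\in\frac{n-1}2+\Z$ is critical, $m\ge\frac{1+w}2$ and $L(m,\Pi\otimes\eta)\ne0$, then
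\[
L(m,\Pi\otimes\eta)\approx(2\pi i)^{mnd}\,P^{(I)}(\Pi)\prod_{\sigma\in\Sigma}q(\eta,\sigma)^{I(\sigma)}q(\eta,\bar\sigma)^{n-I(\sigma)} .
\]
\end{thm}

This is the form in which \cite{Lin17} quotes the result. We apply it only at the edge $m=1+\frac w2$, where Lin applies it too.

\section{Factorization of arithmetic automorphic periods}

\subsection{A basic lemma}
A tuple of signatures $\bI=(I_0,\dots,I_n)$ is \emph{complete} if, for each $\sigma$, the tuple $\bI(\sigma)=(I_0(\sigma),\dots,I_n(\sigma))$ is a permutation of $(0,\dots,n)$. Let $[s,\sigma]$ be the signature equal to $s$ at $\sigma$ and to $0$ elsewhere.

\begin{lem}\label{basic}
Let $n\ge2$, and let $P$ be a map from signatures to an abelian group. Suppose that there are functions $c_\sigma$ with $\prod_jP(I_j)=\prod_\sigma c_\sigma(\bI(\sigma))$ for every complete $\bI$. Then
\[
P(I)=P(0)\prod_{\sigma\in\Sigma}\frac{P([I(\sigma),\sigma])}{P(0)}\qquad\text{for all }I.
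\]
\end{lem}

\begin{proof}
Fix $\sigma$ and $s\neq0$. Write a signature as a pair, consisting of its value at $\sigma$ and its restriction $J$ to the other places. Put $D(J)=P(s,J)/P(0,J)$. It suffices to show that $D$ is constant, since we can then change one coordinate at a time.

Let $J$ and $J'$ differ at every place. Extend $I_0=(s,J)$, $I_1=(0,J')$ to a complete tuple whose remaining values at $\sigma$ are increasing. Exchange $s$ and $0$ at $\sigma$, and divide the two relations. We get
\[
D(J)/D(J')=c_\sigma(s,0,\dots)/c_\sigma(0,s,\dots),
\]
which does not depend on $J$ or $J'$. Since $n\ge2$, for any $J_1,J_2$ there is a $J'$ which differs from both at every place. Hence $D(J_1)=D(J_2)$.
\end{proof}

\subsection{The Eisenstein series}\label{eis}
From now on $\Pi$ is $2$-regular. Fix a finite place $v_0$ of $F$, split over $F^+$, at which $\Pi$ is unramified. Define a decreasing sequence by
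\[
k_\sigma(0)=2-a_n(\sigma),\qquad k_\sigma(s)=-1-a_{n+1-s}(\sigma)\quad(1\le s\le n).
\]
By $2$-regularity the $n$ integers $a_i(\sigma)+k_\sigma(s)$ are non-zero, and exactly $s$ of them are negative. An algebraic Hecke character $\eta$ is \emph{adapted to $I$} if
\begin{itemize}
\item[(i)] its infinity type at each $\sigma\in\Sigma$ is $(z/\bar z)^{k_\sigma(I(\sigma))}(z\bar z)^{(n+1)/2}$;
\item[(ii)] its restriction to $\A_{F^+}^\times$ is $(\varepsilon|\cdot|_{F^+})^{n+1}$;
\item[(iii)] it is ramified at $v_0$.
\end{itemize}
These conditions are stable under $\Gamma$. To meet them, take $\eta(x)=\psi(x)^{n+1}\theta(x/x^c)$, where $\theta$ is a character of the compact group $\mathrm U(1)(F^+)\backslash\mathrm U(1)(\A_{F^+})$. The restriction of $\theta$ to the closed subgroup $\mathrm U(1)^\Sigma\times\cO_{v_0}^\times$ can be prescribed freely.

Put $m=\frac{1-n}2$. For $\eta$ adapted to $I$, the number $L(m,\Pi\otimes\eta)$ is the value at $1$ of the $L$-function of a unitary twist of $\Pi$. It is critical, and it is non-zero by \cite{JS}. Theorem \ref{gl} applies to it with the signature $I$.

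Let $G=GL_{n+1}$, and embed $H=GL_n$ by $h\mapsto\diag(h,1)$. Let $U\subset G$ be the upper unitriangular group and $U_H=U\cap H$. Let $N$ and $\bar N$ be the unipotent radicals of the upper and lower parabolic subgroups of type $(n,1)$.

Take a complete tuple $\bI$ and characters $\bfeta=(\eta_0,\dots,\eta_n)$, with $\eta_j$ adapted to $I_j$. Let $\Xi$ be the principal series of functions on $G(\A)$ with
\[
f\big(u\diag(t_0,\dots,t_n)g\big)=\prod_{j}\eta_j(t_j)|t_j|^{-j}\cdot f(g)\qquad(u\in U(\A)).
\]
It is the twist by $|\det|^{1/2}$ of the representation unitarily induced from the distinct unitary characters $\eta_j|\cdot|^{-(n+1)/2}$. Its Eisenstein series and intertwining operators are therefore holomorphic at this point. The component $\Xi_\sigma$ depends only on $\bI(\sigma)$. For $f\in\Xi_f$, the function $f^\tau=\tau\circ f$ lies in the principal series $\Xi_f^\tau$ attached to $\bfeta^\tau$.

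Let $V$ and $M^\vee$ be the coefficient systems of $\Xi$ and $\Pi$ in the sense of Section \ref{coh}. The infinitesimal characters of $V$ and $M$ are independent of $\bI$:
\[
\begin{array}{c|cc}
 &\text{at }\sigma&\text{at }\bar\sigma\\ \hline
V&\{-k_\sigma(s)-\frac12\}_{s}&\{k_\sigma(s)-\frac12\}_{s}\\[2pt]
M&\{a_i(\sigma)\}_{i}&\{-a_i(\sigma)\}_{i}
\end{array}
\]
By the branching law, the representation of $GL_{n+1}$ with infinitesimal character $(x_0,\dots,x_n)$ restricts to the sum of the representations of $GL_n$ with infinitesimal characters $(y_i)$ such that $x_0>y_1>x_1>\dots>y_n>x_n$. Thus $M$ occurs in $V$. The $N$-invariants are the summand $y_i=x_{i-1}-\frac12$, and the $\bar N$-invariants are the summand $y_i=x_i+\frac12$. At $\bar\sigma$ we have $x_0-y_1=y_1-x_1=\frac32$, so $M$ is neither of these. Hence there is a rational $H$-equivariant surjection
\begin{equation}\label{ell}
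\ell=\textstyle\bigotimes_\sigma\ell_\sigma:V\to M,\qquad\text{with}\quad \ell(V^N)=\ell(V^{\bar N})=0 .
\end{equation}

\begin{lem}\label{norm}
The generator of each $\mathcal H(\Xi_\sigma)$ can be chosen, depending only on $\bI(\sigma)$, so that $\tau[\omega(f)]=[\omega(f^\tau)]$ for all $f\in\Xi_f$ and $\tau\in\Gamma$.
\end{lem}

\begin{proof}
Evaluate a cocycle at $1\in G(F_\sigma)$ and restrict it to the Lie algebra $\mathfrak u_\sigma$ of $U(F_\sigma)$. This maps $\mathcal H(\Xi_\sigma)$ isomorphically onto a weight space of the diagonal torus in $H^{b_{n+1}}(\mathfrak u_\sigma,V_\sigma)$, the weight being inverse to the inducing character \cite[III.3.3]{BW}. Choose a generator with rational image $e_\sigma$.

By (A), $\tau[\omega(f)]=[\omega(f')]$ for some $f'\in\Xi_f^\tau$. For $g\in G(\A_f)$, pull back to the nilmanifold given by $U(F)\backslash U(\A)g$. By van Est's theorem its cohomology is $H^*(\mathfrak u,V)$, compatibly with rational structures, and the pullback is computed by the constant term along $U$ \cite{Sch}.

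The constant term of an Eisenstein series is a sum over the Weyl group. The summands contribute to distinct weight spaces, because the $k_\sigma(s)$ are distinct. For $\omega(f)$, the identity element contributes $f(g)\bigotimes_\sigma e_\sigma$. Comparing these components gives $f'(g)=\tau(f(g))$.
\end{proof}

\subsection{Restriction to $GL_n$}
For $t>0$, let $\alpha_t\in H(F_\infty)$ be $\diag(t,\dots,t,1)$ at every infinite place. Right translation by $\alpha_t$ gives the factor $\R_{>0}$ of $Y_n$. In this subsection $f\in\Xi_f$ is \emph{fixed by $H(\cO_{v_0})$}.

\begin{lem}\label{decay}
Let $\cE$ be the Eisenstein series of a vector $f_\infty\otimes f$.
\begin{itemize}
\item[(a)] Its constant terms along the proper standard parabolic subgroups vanish on $HN(\A)$. Its constant term along $\bar N$ vanishes on $H\bar N(\A)$.
\item[(b)] For each $r$ there is an $A$ such that
\[
|\cE(yh\alpha_t)|+|\cE(\bar yh\alpha_{1/t})|\ll\|h\|^A\,t^{-r}
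\]
for $t\ge1$, $y\in N(\A)$, $\bar y\in\bar N(\A)$, and $h\in H(\A)$ with $h_f$ in a fixed compact set.
\end{itemize}
\end{lem}

\begin{proof}
(a) Consider the constant term of type $(k,n+1-k)$, where $1\le k\le n$, at a point $x\in HN(\A)$. By the Iwasawa decomposition of $H(F_{v_0})$ we may assume that $x_{v_0}$ is upper triangular. As a linear form on $\Xi_f$, the constant term then factors through the Jacquet module at $v_0$.

That module is filtered by principal series of $GL_k\times GL_{n+1-k}$, induced from unramified twists of the $\eta_{j,v_0}$ \cite[2.12]{BZ}. By (iii) it has no non-zero vector fixed by $GL_k(\cO_{v_0})$. Since $f$ is fixed by this group, its image is zero. The same argument applies to $\bar N$, with $k=n$.

(b) By (a), $y\mapsto\cE(yh\alpha_t)$ is a function of mean zero on a fixed compact torus. It is therefore bounded by a constant times the supremum of its derivatives of order $p$, for any $p\geq1$. These are right derivatives of $\cE$ along $p$ vectors of size $O(\|h\|/t)$. Since $\cE$ has uniform moderate growth, they are $\ll_p(\|h\|/t)^p\|h\alpha_t\|^{A_0}$, with $A_0$ independent of $p$. Take $p$ large. The case of $\bar N$ is the same.
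\end{proof}

The bound (b) also holds for the derivatives of $\cE$, which are series of the same kind. So we may restrict $\omega(f)$ to $Y_n=\R_{>0}\times X_n$, apply $\ell$, and integrate over $\R_{>0}$. The result is a closed $M$-valued form $\omega^\flat(f)$ of moderate growth on $X_n$, of degree $db_{n+1}-1$.

\begin{lem}\label{cap}
We have $\tau[\omega^\flat(f)]=[\omega^\flat(f^\tau)]$ for all $\tau\in\Gamma$.
\end{lem}

\begin{proof}
Let $\gamma$ be a compact rational cycle of that degree on $X_n$, with coefficients in $M^\vee$. We regard $M^\vee$ as a subspace of $V^\vee$ through $\ell$. For $Q=HN$ or $H\bar N$, put
\[
Y_Q=Q(F)\backslash Q(\A)/\mathrm U(n)^\Sigma\big(K\cap Q(\A_f)\big).
\]
This is a bundle of compact tori over $Y_n$ with a zero section. It maps to $Y_{n+1}$, and $\alpha_t$ acts on it on the right.

We claim that $\gamma$ is a boundary in $Y_Q$. Take $Q=HN$; the other case is identical. By duality it suffices to show that $\ell\beta|_{Y_n}$ is exact for every closed $V$-valued form $\beta$ on $Y_Q$. By van Est's theorem on the fibres \cite[\S2]{Sch}, we may assume that $\beta$ is invariant under $N(F_\infty)$. Then $\beta=\sum_p\beta_p$, where $\beta_p$ is a form on $Y_n$ with values in $\wedge^p\mathfrak n^\vee\otimes V$, and $\beta|_{Y_n}=\beta_0$. Since $\beta$ is closed,
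\[
d_{\mathfrak n}\beta_0=\pm d\beta_1,
\]
where $d_{\mathfrak n}:V\to\mathfrak n^\vee\otimes V$ is the Lie algebra differential. Its kernel is $V^N$. By \eqref{ell} and complete reducibility, $\ell=\ell'\circ d_{\mathfrak n}$ for some $H$-equivariant map $\ell'$. Hence $\ell\beta_0=\pm d(\ell'\beta_1)$, which proves the claim.

Choose rational chains $B$ in $Y_{HN}$ and $\bar B$ in $Y_{H\bar N}$ with boundary $\gamma$. Then $\bar B-B$ is a compact rational cycle in $Y_{n+1}$. Stokes' formula on $[1,t]\times B$ and on $[1/t,1]\times\bar B$ gives
\[
\int_{\bar B-B}\omega(f)=\int_{[1/t,t]\times\gamma}\omega(f)-\int_{B\alpha_t}\omega(f)+\int_{\bar B\alpha_{1/t}}\omega(f).
\]
As $t\to\infty$ the last two terms tend to $0$ by Lemma \ref{decay}(b), because the flat coefficients of the chains grow at most like a power of $t$. Thus
\[
\int_\gamma\omega^\flat(f)=\int_{\bar B-B}\omega(f).
\]
The same holds for $f^\tau$ with the same chains. Now apply Lemma \ref{norm}.
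\end{proof}

\subsection{A relation between critical values}

\begin{prop}\label{key}
There are non-zero numbers $z_\sigma(\bI(\sigma))$, depending only on $\Pi_\infty$, $\sigma$ and $\bI(\sigma)$, such that the class modulo $\approx$ of
\[
\Lambda(\bfeta)=\prod_{\sigma\in\Sigma}z_\sigma(\bI(\sigma))\cdot
\frac{\prod_{j}L(m,\Pi\otimes\eta_j)}{\prod_{j<j'}L(1,\eta_j/\eta_{j'})}
\]
is independent of the complete tuple $\bI$ and of the adapted characters $\bfeta$.
\end{prop}

\begin{proof}
Fix generators of the lines $\mathcal H(\Pi_\sigma)$ and Whittaker functionals on the $\Pi_\sigma$, the same for all $\Pi^\tau$. By (A), the rule $[\omega(\varphi^\tau)]=\tau[\omega(\varphi)]$ defines a $\tau$-linear equivariant bijection $\Pi_f\to\Pi_f^\tau$. Fix a non-zero $\varphi\in\Pi_f$ which is invariant under $H(\cO_{v_0})$. For $f\in\Xi_f$ invariant under $H(\cO_{v_0})$, put
\[
\langle f,\varphi\rangle=\mathrm{vol}(K\cap H(\A_f))\int_{X_n}\omega^\flat(f)\wedge\omega(\varphi).
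\]
The degrees add up to $dn^2-1=\dim X_n$. At finite places we use measures which give volumes in $\Q$ to compact open subgroups. By Lemma \ref{cap} and the rationality of Poincar\'e duality,
\begin{equation}\label{equiv}
\tau\langle f,\varphi\rangle=\langle f^\tau,\varphi^\tau\rangle .
\end{equation}

\emph{Choice of $f$.} Fix a non-trivial character of $F\backslash\A$. Let $S\ni v_0$ be a finite set of finite places outside which this character, $\varphi$ and $\bfeta$ are unramified. Take $f$ to be the normalized spherical vector outside $S$. Let $W_f$ be the Jacquet integral of $f_S$, and let $W_\varphi$ be the Whittaker function of $\varphi$ for the inverse character.

The restrictions $W_f|_{H(F_S)}$ include all locally constant functions with the required $U_H$-equivariance and with compact support modulo $U_H(F_S)$ \cite{GK}. So we can choose $f$ with such a support and with
\[
Z(f,\varphi)=\int_{U_H(F_S)\backslash H(F_S)}W_f(h)W_\varphi(h)\,dh\neq0 .
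\]
Averaging $f$ over $H(\cO_{v_0})$ preserves both properties and makes $f$ invariant.

\emph{Unfolding.} The number $\langle f,\varphi\rangle$ is the value at $s=0$ of a finite sum of integrals
\[
\int_{H(F)\backslash H(\A)}\cE(h)\,\phi(h)\,|\det h|^s\,dh,
\]
where $\cE$ and $\phi$ are coefficients of $\omega(f)$ and $\omega(\varphi)$. These integrals are entire in $s$, by Lemma \ref{decay}(b) and the rapid decay of $\phi$. By Lemma \ref{decay}(a), $\cE$ is cuspidal on the mirabolic group $HN$. It therefore has the usual Whittaker expansion there, and for $\mathrm{Re}(s)$ large the integral unfolds exactly as for a cusp form \cite[Lectures 4--7]{Cog}.

The Whittaker function of $\cE$ is the product of the local Jacquet integrals. Outside $S\cup\infty$ these give the normalized spherical Whittaker function times $\prod_{j<j'}L^S(1,\eta_j/\eta_{j'})^{-1}$ \cite{CS}, \cite[\S7.1]{Sha}. The unramified Rankin--Selberg integrals give $\prod_jL^S(m+s,\Pi\otimes\eta_j)$. At $s=0$ the place $\sigma$ gives the pairing (B) of the chosen generators. This is non-zero and depends on $\bfeta$ only through $\bI(\sigma)$. Call it $z_\sigma(\bI(\sigma))$, after absorbing in one of these factors a fixed constant coming from measures and orientations. Omitting the Euler factors at $S$ from $\Lambda$, we obtain
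\begin{equation}\label{unfold}
\langle f,\varphi\rangle=\Lambda(\bfeta)\,Z(f,\varphi).
\end{equation}

\emph{Conjugation} (compare \cite[\S3]{RS}). Let $x\in\widehat\Z^\times$ be the value of the cyclotomic character at $\tau$, and put $\delta=\diag(x^n,\dots,x,1)\in H(\A_f)$. Applying $\tau$ to the generic character of $U(\A_f)$ amounts to conjugating its argument by $\delta$. The Jacquet integral is an integral over a large compact open subgroup \cite{CS}, hence a finite sum. A change of variable in it gives
\[
\tau(W_f(h))=c_1W_{f^\tau}(\delta h),\qquad c_1=\prod_j\eta_j^\tau(x)^{-j}.
\]
By (ii), $c_1$ depends only on $\tau$. By the uniqueness of Whittaker models,
\[
\tau(W_\varphi(h))=c_2W_{\varphi^\tau}(\delta h),
\]
where $c_2\ne0$ does not involve $\bfeta$. The components of $\delta$ outside $S$ act trivially. Since $Z(f,\varphi)$ is also a finite sum, $\tau(Z(f,\varphi))=c_1c_2Z(f^\tau,\varphi^\tau)$.

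Insert \eqref{unfold} on both sides of \eqref{equiv} and cancel $Z(f^\tau,\varphi^\tau)$. We find $\Lambda(\bfeta)^\tau=c_1c_2\,\tau(\Lambda(\bfeta))$. The factor $c_1c_2$ is the same for all $\bI$ and $\bfeta$, so it disappears from the ratio of any two of the numbers $\Lambda(\bfeta)$.
\end{proof}

\subsection{Proof of the factorization}\label{end}
If $n=1$, take $\eta$ adapted to $I$ and compare Theorem \ref{gl} with Theorem \ref{blasius} for the character $\Pi\eta$. By \eqref{cm} this gives
\[
P^{(I)}(\Pi)\approx\prod_{I(\sigma)=1}q(\Pi,\sigma)\prod_{I(\sigma)=0}q(\Pi,\bar\sigma),
\]
and formula \eqref{final} below follows.

Let $n\ge2$, and take $\bI$ and $\bfeta$ as in Section \ref{eis}. We write $C_1,C_2,C_3$ for non-zero families independent of $\bI$ and $\bfeta$. By (ii) we have $\eta_j\eta_j^c=|\cdot|^{n+1}$, so \eqref{cm} gives
\[
q(\eta_j,\bar\sigma)\approx q(|\cdot|^{n+1},\sigma)\,q(\eta_j,\sigma)^{-1}.
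\]
Since $\sum_jI_j(\sigma)=n(n+1)/2$, Theorem \ref{gl} yields
\[
\prod_jL(m,\Pi\otimes\eta_j)\approx C_1\prod_jP^{(I_j)}(\Pi)\prod_{j,\sigma}q(\eta_j,\sigma)^{2I_j(\sigma)-n}.
\]

Next apply Theorem \ref{blasius} to the non-zero critical values $L(1,\eta_j/\eta_{j'})$. Recall that $k_\sigma$ is decreasing. A pair of indices with $I_j(\sigma)>I_{j'}(\sigma)$ therefore contributes $q(\eta_j,\sigma)/q(\eta_{j'},\sigma)$ at $\sigma$, whichever of $j$ and $j'$ is smaller. For a given $j$, there are $I_j(\sigma)$ indices with a lower value at $\sigma$ and $n-I_j(\sigma)$ with a higher one. Thus
\[
\prod_{j<j'}L(1,\eta_j/\eta_{j'})\approx C_2\prod_{j,\sigma}q(\eta_j,\sigma)^{2I_j(\sigma)-n}.
\]

The CM periods cancel in the quotient, and Proposition \ref{key} becomes
\[
\prod_{j=0}^nP^{(I_j)}(\Pi)\approx C_3\prod_{\sigma\in\Sigma}z_\sigma(\bI(\sigma))^{-1}\qquad\text{for every complete }\bI .
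\]
After $C_3$ is absorbed in one factor, this is the hypothesis of Lemma \ref{basic}, in the group of non-zero families modulo $\approx$. Hence
\begin{equation}\label{final}
P^{(I)}(\Pi)\approx P^{(0)}(\Pi)\prod_{\sigma\in\Sigma}\frac{P^{([I(\sigma),\sigma])}(\Pi)}{P^{(0)}(\Pi)} .
\end{equation}
Both sides are monomials in the periods of $\Pi$, so their ratio lies in $E(\Pi)^\times$. Fix $\sigma_0\in\Sigma$. Put $P^{(s)}(\Pi,\sigma_0)=P^{([s,\sigma_0])}(\Pi)$, and put $P^{(s)}(\Pi,\sigma)=P^{([s,\sigma])}(\Pi)/P^{(0)}(\Pi)$ for $\sigma\ne\sigma_0$. This proves Theorem \ref{main}. \qed

\end{document}
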